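\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\F}[1]{\mathbb{F}_{\!#1}}

\begin{document}

\begin{center}
{\Large\bf Non-split toric BCH codes via Galois orbits}
\vspace{0.5cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf \abstractname.} We give a short proof of Koshelev's theorem on the $q$-ary codes attached to the non-split toric del Pezzo surfaces of degrees $3$ and $4$. It says, in particular, that these are BCH codes whose minimum distance exceeds the designed one by at least $q - \lfloor 2\sqrt{q} \rfloor - 1$. One argument covers both surfaces in every characteristic. A singular hyperplane section has at most $q+2$ rational points, while on the rational points of a smooth one a Galois group of order $3$ (resp. $2$) acts freely. No blow-ups, group laws or character sums are involved. As a supplement, we find the exact minimum distance, which for some $q$ is larger than was conjectured.

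\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article is devoted to two {\it non-split toric codes} $\C_3$, $\C_4$ over a finite field $\F{q}$, which Koshelev \cite{Koshelev} constructed on a singular cubic surface $S_3$ and a singular quartic surface $S_4$. Let $N_q(1)$ be the largest order of an elliptic $\F{q}$-curve. The main result of \cite{Koshelev} is that a non-zero word of $\C_3$ (for $q \geqslant 3$) has at most $3\lfloor N_q(1)/3 \rfloor$ zeros and a non-zero word of $\C_4$ has at most $2\lfloor N_q(1)/2 \rfloor$ zeros. The comparison with the BCH and Griesmer bounds follows from this. The proof there treats the surfaces separately. Each is resolved and mapped birationally to $\P^2$, the anticanonical system is carried along, and a rational torsion point is found on the resulting plane cubics or quartics. Plane models are also the tool of Blache and Hallouin \cite{BlacheHallouin}, who consider a wider range of singular del Pezzo surfaces.

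We stay on the surface itself. The zeros of a codeword correspond to field elements with given trace and norm, so a Galois group permutes them. An element fixed by this group is a singular point of the hyperplane section. This observation replaces the whole search for torsion points.

For $S_3$ the closest earlier work is that of Moisio \cite[Theorems 5.1, 5.3]{Moisio}, which does not concern codes. By means of Gauss sums and the Davenport--Hasse relation he shows that at most $3\lfloor (q+1+2\sqrt{q})/3 \rfloor$ elements of $\F{q^3}^*$ have given trace and norm. He obtains the factor $3$ by grouping conjugate elements, and we use the same idea. For the same cubic curves in characteristic $>3$, Shin \cite[Theorem 2.8]{Shin} notes, within a cohomological point count, that the cyclic shift of coordinates is free on a smooth curve. Our treatment of singular sections is the usual one for surfaces of Picard number $1$ (see \cite{Blache}, \cite{Zarzar}), except that a look at the points at infinity replaces the Picard group.

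The geometric statements of \cite{Koshelev} on numbers of points are proved in \S\ref{secSurfaces}, and the code parameters are deduced in \S\ref{secParameters}. No result of the papers just mentioned is used. The final \S\ref{secExact} is not needed for this proof. It corrects \cite[Conjecture 1]{Koshelev}.

\tableofcontents

\section{Toric del Pezzo surfaces and their hyperplane sections} \label{secSurfaces}

Let $p$ be the characteristic of $\F{q}$. Throughout the article
$$
(e,\, r,\, \ell,\, n) \ = \ (3,\, 1,\, 3,\, q^2+q+1) \quad \textrm{or} \quad (4,\, 2,\, 2,\, q^2+1).
$$
In both cases the extension $\F{q^e}/\F{q^r}$ has prime degree $\ell$ and its norm is $x \mapsto x^n$. We write $\Tr$ for the trace from $\F{q^e}$ to $\F{q}$. Components and singular points of curves are taken over $\overline{\F{q}}$.

Fix an $\F{q}$-basis $\omega_1, \dots, \omega_e$ of $\F{q^e}$. On $\P^e_{(x_1:\dots:x_e:z)}$ the forms $X_i := \sum_j \omega_j^{q^i} x_j$, where $i \in \Z/e$, together with $z$ are coordinates over $\F{q^e}$. In them the Frobenius map is
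$$
\Fr\!: (X_0 : \dots : X_{e-1} : z) \mapsto (X_{e-1}^q : X_0^q : \dots : X_{e-2}^q : z^q),
$$
and the $\F{q}$-points are $(x : x^q : \dots : x^{q^{e-1}} : z)$ with $x \in \F{q^e}$, $z \in \F{q}$. The surfaces of \cite[\S 1.1, \S 1.2]{Koshelev} are the closures of the norm-one tori of $\F{q^e}/\F{q^r}$, namely
$$
S_3\!: X_0X_1X_2 = z^3 \ \subset \ \P^3, \qquad\qquad S_4\!: X_0X_2 = X_1X_3 = z^2 \ \subset \ \P^4.
$$
Two facts are visible from the equations.
\begin{enumerate}
\item There are no $\F{q}$-points with $z = 0$. Putting $z = 1$, we identify $S_e(\F{q})$ with the group $\mu_n := \{x \in \F{q^e} : x^n = 1\}$ of order $n$.
\item The section $z = 0$ consists of $e$ lines $L_i$, where $L_i$ is given by the vanishing of all coordinates except $X_i$, $X_{i+1}$. Moreover, $\Fr(L_i) = L_{i+1}$.
\end{enumerate}

Since $S_e$ is a complete intersection, the adjunction formula shows that $|{-}K_{S_e}|$ is the system of hyperplane sections \cite[Theorem III.7.11, Exercise III.5.5]{Hartshorne}. Thus its $\F{q}$-divisors are
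$$
D_{a,t} := S_e \cap \Big\{ \sum_i a^{q^i} X_i = tz \Big\}, \qquad (0,0) \neq (a,t) \in \F{q^e} \times \F{q},
$$
and
\begin{equation} \label{eqPoints}
D_{a,t}(\F{q}) = \{ x \in \mu_n : \Tr(ax) = t \}.
\end{equation}
Each $D_{a,t}$ is a plane cubic or a complete intersection of two quadrics in $\P^3$. Hence it is a connected curve of degree $e$ and arithmetic genus $1$ without embedded points. If it is smooth, then it is an elliptic curve, because a curve of genus $1$ over $\F{q}$ has an $\F{q}$-point.

\subsection{Singular sections}

\begin{lemma} \label{lemConjugate}
For $a \neq 0$ the curve $D = D_{a,t}$ is reduced and its components are $\F{q}$-conjugate.
\end{lemma}

\begin{proof}
On $L_i$ the equation of $D$ is $a^{q^i}X_i + a^{q^{i+1}}X_{i+1} = 0$. It defines one point, and $X_iX_{i+1} \neq 0$ there. So $D \cap \{z = 0\}$ consists of $e$ distinct points, which form one $\Fr$-orbit. Let $\Gamma$ be the union of the conjugates of some component of $D$. It meets the hyperplane $z = 0$, hence it does so in exactly these $e$ points. By B\'ezout's theorem $\deg \Gamma \geqslant e = \deg D$, and therefore $D = \Gamma$.
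\end{proof}

\begin{lemma} \label{lemSingular}
A singular $\F{q}$-divisor $D \in |{-}K_{S_e}|$ has at most $q+2$ points over $\F{q}$.
\end{lemma}

\begin{proof}
For $a = 0$ the set (\ref{eqPoints}) is empty, so let $a \neq 0$ and apply Lemma \ref{lemConjugate}. If $D$ is reducible, then its components are conjugate lines or conics, and every $\F{q}$-point lies on all of them. Two distinct lines or irreducible conics share at most $4 \leqslant q+2$ points.

If $D$ is irreducible, then, being of arithmetic genus $1$, it has one singular point and its normalization has genus $0$ \cite[Exercise IV.1.8]{Hartshorne}. Hence it has at most $q+1$ smooth $\F{q}$-points.
\end{proof}

\subsection{Smooth sections}

\begin{theorem}[cf. \mbox{\cite[Theorems 4, 6]{Koshelev}}] \label{thDivisible}
If an $\F{q}$-divisor $D \in |{-}K_{S_e}|$ is smooth, then $\ell$ divides $|D(\F{q})|$.
\end{theorem}

\begin{proof}
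We have $D = D_{a,t}$ with $a \neq 0$. Put $b := a^n \in \F{q^r}^*$. The substitution $y = ax$ turns (\ref{eqPoints}) into the set
$$
\{ y \in \F{q^e} : \ \Tr(y) = t, \ \ y^n = b \}.
$$
The group $\mathrm{Gal}(\F{q^e}/\F{q^r})$ of prime order $\ell$ acts on this set. It is enough to show that no element is fixed, i.e., lies in $\F{q^r}$.

In the coordinates $Y_i := a^{q^i}X_i/z$ the affine part of $D$ is given by $\sum_i Y_i = t$ and
$$
Y_0Y_1Y_2 = b \quad (e = 3), \qquad\qquad Y_0Y_2 = b, \quad Y_1Y_3 = b^q \quad (e = 4).
$$
A fixed element $y \in \F{q^r}^*$ would be the point $(y,y,y)$, resp. $(y,y^q,y,y^q)$. At this point the Jacobian matrix is
$$
\begin{pmatrix} 1 & 1 & 1 \\ y^2 & y^2 & y^2 \end{pmatrix}, \qquad \textrm{resp.} \qquad
\begin{pmatrix} 1 & 1 & 1 & 1 \\ y & 0 & y & 0 \\ 0 & y^q & 0 & y^q \end{pmatrix}.
$$
Its rows are linearly dependent, contrary to the smoothness of $D$.
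\end{proof}

It remains to compare the two cases. For this we recall the classical value of $N_q(1)$.

\begin{theorem}[\mbox{\cite[Theorem 3.4.49]{TsfasmanVladutNogin}}] \label{thNq}
The number $N_q(1)$ is either $q + \lfloor 2\sqrt{q} \rfloor$ or $q + \lfloor 2\sqrt{q} \rfloor + 1$. It is the latter if $q$ is a prime, if $q$ is a square, or if $p \nmid \lfloor 2\sqrt{q} \rfloor$.
\end{theorem}

From now on we put
$$
M := \ell \lfloor N_q(1)/\ell \rfloor
$$
and assume that $q \geqslant \ell$. As in \cite{Koshelev}, this only excludes $(e,q) = (3,2)$.

\begin{corollary}[cf. \mbox{\cite[Corollaries 3, 6]{Koshelev}}] \label{corBound}
Every $\F{q}$-divisor $D \in |{-}K_{S_e}|$ has at most $M$ points over $\F{q}$.
\end{corollary}

\begin{proof}
For smooth $D$ this follows from Theorem \ref{thDivisible}. By Theorem \ref{thNq} we have $N_2(1) = 5$ and $N_q(1) \geqslant q+4$ for $q \geqslant 3$. Hence $M \geqslant N_q(1) - \ell + 1 \geqslant q+2$, and Lemma \ref{lemSingular} covers singular $D$.
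\end{proof}

\section{BCH codes}

We fix the terminology, following \cite[Chapters 7, 9]{MacWilliamsSloane}. Let $\alpha$ be a generator of $\mu_n$ and let $m_\alpha$ be its minimal polynomial over $\F{q}$. A subset $I \subset \Z/n$ stable under multiplication by $q$ defines the {\it cyclic code}
$$
\C(I) := \Big\{ (c_j)_{j \in \Z/n} \in \F{q}^{\,n} : \ \sum_j c_j\alpha^{js} = 0 \ \textrm{ for all } s \notin I \Big\}.
$$
It has dimension $|I|$ and parity-check polynomial $\prod_{s \in I}(x - \alpha^s)$. It is the code $\BCH_q(n, d^*, u)$ of {\it designed distance} $d^*$ when the complement of $I$ is $\bigcup_{i \geqslant 0} q^iJ$ for the interval $J = \{u, u+1, \dots, u+d^*-2\}$.

The {\it Griesmer defect} of a linear $[n,k,d]_q$ code is
$$
\delta := n - \sum_{i=0}^{k-1} \lceil d/q^i \rceil.
$$

\section{Codes associated with the surfaces}

\subsection{Parameters} \label{secParameters}

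The anticanonical code $\C_e$ is obtained by evaluating the linear $\F{q}$-forms on $S_e(\F{q}) = \mu_n$. We order the points as $\alpha^{-j}$, so that
$$
\C_e = \Big\{ \big( \Tr(a\alpha^{-j}) - t \big)_{j \in \Z/n} : \ a \in \F{q^e}, \ t \in \F{q} \Big\}.
$$

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
code & $n$ & $k$ & $d$ & $d^*$ & restriction \\ \hline\hline
$\C_3$ & $q^2+q+1$ & $4$ & $\geqslant n - 3\lfloor N_q(1)/3 \rfloor$ & $q^2-q$ & $q \geqslant 3$ \\ \hline
$\C_4$ & $q^2+1$ & $5$ & $\geqslant n - 2\lfloor N_q(1)/2 \rfloor$ & $q^2-2q+1$ & none
\end{tabular}
\caption{Parameters of the two codes}
\label{tabCodes}
\end{table}

\begin{theorem}[cf. \mbox{\cite[Tables 3, 4]{Koshelev}}] \label{thMain}
In the notation of Table {\rm\ref{tabCodes}} we have:
\begin{enumerate}
\item $\C_e$ is an $[n, e+1, d]_q$ code with $d \geqslant n - M;$
\item $\C_e = \BCH_q(n, d^*, q+1)$, and its parity-check polynomial is $(x-1)\,m_\alpha;$
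\item $d - d^* \geqslant n - d^* - M \geqslant q - \lfloor 2\sqrt{q} \rfloor - 1;$
\item $\delta \leqslant M - q - 2 \leqslant \lfloor 2\sqrt{q} \rfloor - 1$, unless $(e,q) = (3,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thNq} gives $N_q(1) = 2q+1$ for $q \leqslant 4$ and $N_q(1) \leqslant 2q$ for $q \geqslant 5$. So $M \leqslant 2q$, except that $M = 9$ for $(e,q) = (3,4)$. In all cases $M < n$ and $M \leqslant q + \lfloor 2\sqrt{q} \rfloor + 1$.

1. By (\ref{eqPoints}) and Corollary \ref{corBound} the word given by $(a,t) \neq (0,0)$ has at most $M < n$ zeros. This yields both the dimension and the bound on $d$.

2. As a function of $j$, a codeword is a linear combination of the $\alpha^{-js}$ with $s \in I := \{0, 1, q, \dots, q^{e-1}\}$. Hence $\C_e \subset \C(I)$, and equality holds by dimension. Let $J := \{q+1, \dots, q+d^*-1\}$.

For $e = 3$ the interval $J = \{q+1, \dots, q^2-1\}$ is disjoint from $I$. The residues outside $I \cup J$ are $\pm 2, \dots, \pm(q-1)$, $-q$ and $-1$. Multiplication by $q$ sends $-1$ to $-q$ and all the others into $J$.

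For $e = 4$ the interval $J = \{q+1, \dots, q^2-q\} = -J$ is disjoint from $I = \{0, \pm 1, \pm q\}$. The residues outside $I \cup J$ are $\pm 2, \dots, \pm(q-1)$, and multiplication by $q$ sends them into $J$.

Thus in both cases the complement of $I$ is $\bigcup_i q^iJ$.

3. Use Statement 1 and $n - d^* \geqslant 2q$.

4. Here $d \geqslant n - 2q$, whence $\lceil d/q \rceil \geqslant q + 3 - e$. Each of the $e-1$ terms $\lceil d/q^i \rceil$ with $2 \leqslant i \leqslant e$ is at least $1$. Therefore $\delta \leqslant M - (q+3-e) - (e-1) = M - q - 2$.
\end{proof}

\begin{remark}
In {\rm\cite{Koshelev}} the bound on $\delta$ comes with a warning about very small $q$. The single exception in Statement $4$ is genuine. Indeed, for $(e,q) = (3,4)$ the trace vanishes at the $9$ elements $\lambda\theta \in \mu_{21}$, where $\lambda \in \F{4}^*$ and $\theta^3 + \theta + 1 = 0$. Hence $d = 12$ and $\delta = 4$.
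\end{remark}

\subsection{The exact minimum distance} \label{secExact}

According to \cite[Conjecture 1]{Koshelev} one should always have $d = n - M$. To decide this, we reverse Theorem \ref{thDivisible} with the help of Lang's classical trick.

\begin{lemma} \label{lemConverse}
Every elliptic $\F{q}$-curve $E$ whose order is divisible by $\ell$ is $\F{q}$-isomorphic to a member of $|{-}K_{S_e}|$.
\end{lemma}

\begin{proof}
Let $\O$ be the zero of $E$, let $\pi$ be its Frobenius endomorphism, and let $T \in E(\F{q})$ have order $\ell$. The isogeny $\pi^r - 1$ is surjective, so there is a point $P_0$ with $\pi^r(P_0) = P_0 + T$. The points $P_i := \pi^i(P_0)$ satisfy $P_{i+r} = P_i + T$. The length of this orbit divides $e$ but not $r$, so it equals $e$. The divisors
$$
2(P_i) - (P_{i+1}) - (P_{i+2}) \quad (e = 3), \qquad (P_i) + (P_{i+1}) - (P_{i+2}) - (P_{i+3}) \quad (e = 4)
$$
have degree $0$ and sum $-\ell T = \O$. Hence they are the divisors of unique functions $f_i$ with $f_i(\O) = 1$ \cite[Corollary III.3.5]{Silverman}. By uniqueness $f_{i+1}$ is the Frobenius conjugate of $f_i$. Comparing divisors, we get $f_0f_1f_2 = 1$, resp. $f_0f_2 = f_1f_3 = 1$. Thus
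$$
\varphi := (f_0 : \dots : f_{e-1} : 1)\!: E \to S_e
$$
is a non-constant $\F{q}$-morphism. It pulls the hyperplane $z = 0$ back to the divisor $\sum_i (P_i)$ of degree $e$.

The Riemann--Roch space of this divisor has dimension $e$, so the $e+1$ coordinates of $\varphi$ are linearly dependent. As $\varphi$ is defined over $\F{q}$, its image lies in some $D = D_{a,t}$, and clearly $a \neq 0$. The component $\varphi(E)$ of $D$ is $\Fr$-stable, so $\varphi(E) = D$ by Lemma \ref{lemConjugate}. Since $\deg D = e$, the map $\varphi\!: E \to D$ is birational. The geometric and arithmetic genera of $D$ therefore coincide. Hence $D$ is smooth and $\varphi$ is an isomorphism.
\end{proof}

\begin{theorem}[\mbox{part of \cite[Theorem 4.1]{Waterhouse}}] \label{thWaterhouse}
Let $\tau$ be an integer with $|\tau| \leqslant 2\sqrt{q}$. If $p \nmid \tau$, then there is an elliptic $\F{q}$-curve of order $q+1+\tau$. If $p \mid \tau$ and $q \nmid \tau^2$, then there is none.
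\end{theorem}

\begin{corollary}
For $q \geqslant \ell$ the minimum distance of $\C_e$ equals $n - M'$, where $M'$ is the largest multiple of $\ell$ that is the order of an elliptic $\F{q}$-curve.
\end{corollary}

\begin{proof}
By Theorem \ref{thDivisible} and Lemmas \ref{lemSingular}, \ref{lemConverse} it suffices to find one such order that is at least $q+2$. Choose $\tau \in \{1, \dots, \ell\}$ with $\ell \mid q+1+\tau$, and note that $\tau \leqslant \ell \leqslant 2\sqrt{q}$. If $\tau = \ell$, then $\ell \mid q+1$, so $p \neq \ell$. If $\tau = 2$ and $\ell = 3$, then $p = 3$. Otherwise $\tau = 1$. In all cases $p \nmid \tau$, and Theorem \ref{thWaterhouse} applies.
\end{proof}

\begin{remark}
Consequently, the conjectured equality $d = n - M$ holds if and only if $M$ is the order of an elliptic $\F{q}$-curve. By Theorem {\rm\ref{thWaterhouse}} it fails in the two cases of Table {\rm\ref{tabCounter}}.
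\end{remark}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
code & $q$ & $N_q(1)$ & $M$ & $M - q - 1$ & $M' = n - d$ \\ \hline\hline
$\C_3$ & $2^{13}$ & $8374$ & $8373$ & $180$ & $8370$ \\ \hline
$\C_4$ & $3^5$ & $275$ & $274$ & $30$ & $272$
\end{tabular}
\caption{Two cases in which $d > n - M$}
\label{tabCounter}
\end{table}

\end{document}
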